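# Continuous functions without codes: the second-order cost of coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak König's lemma is known to prove that every continuous function on Cantor space or on $[0,1]$ has a second-order code. We show that it does not prove this for Baire space or Hilbert space, even together with Ramsey's theorem for pairs, full induction and quantifier-free choice in all types. On $[0,1]$, it cannot be replaced by weak weak König's lemma together with Ramsey's theorem for pairs, even for uniformly continuous functions. We also identify the weakest second-order axiom that proves the coding principle for Baire space. It is strictly weaker than $\mathsf{ACA}_0$ and incomparable with $\mathsf{WKL}_0$.

## 1. Introduction

Reverse mathematics represents continuous functions by second-order codes [17, II.6.1]. The adequacy of this practice is part of what Friedman and Simpson call the coding issue [4]. Over Kohlenbach's higher-order base theory $\mathsf{RCA}_0^\omega$ [9], one can ask which set existence axioms prove

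> $\mathrm{Code}(X)$: every $\varepsilon$–$\delta$ continuous function on $X$ has a code.

We take functions to be $\mathbb N$-valued on $\mathbb N^{\mathbb N}$ and $2^{\mathbb N}$, and real-valued on $[0,1]$ and $\ell^2$.

### Previous results

- Arithmetical comprehension proves $\mathrm{Code}(\mathbb N^{\mathbb N})$. Kohlenbach [8, §4] showed that $\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}^{1,0}$ does not.
- Kohlenbach, using a construction of Normann, showed that $\mathsf{RCA}_0^\omega+\mathsf{WKL}$ proves $\mathrm{Code}(2^{\mathbb N})$ [8, 4.10–4.11]. Normann and Sanders [12] proved the same for $[0,1]$. See [15] for a recent account.
- Friedberg [3], Hertling [6], and Bauer and Simpson [1] constructed functions that are Banach–Mazur computable but not Markov computable. These examples live on the computable points, where $\mathsf{WKL}$, $\mathsf{WWKL}$ and $\mathsf{RT}^2_2$ all fail.

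These results leave three questions, none of which has, to my knowledge, been answered.

1. Does $\mathsf{WKL}$ suffice on Baire space?
2. Do weaker or incomparable principles, such as $\mathsf{WWKL}$ or $\mathsf{RT}^2_2$, suffice on $[0,1]$?
3. Is $\mathsf{ACA}_0$ the weakest second-order axiom that suffices on Baire space?

We answer all three negatively.

### New results

Let $K$ be the halting set. Let $\mathcal K=\{\chi_K\}$, let $\mathcal D$ be the class of diagonally noncomputable functions, and let $\mathcal P=\mathcal D\cap2^{\mathbb N}$. Throughout, $\mathcal A$ denotes one of these three classes. Each is an arithmetical product $\prod_iA_i$ with a $K$-computable member and no computable member. An oracle *avoids* $\mathcal A$ if it computes no member of $\mathcal A$.

A $\Pi^1_2$ sentence *arithmetically avoids* $\mathcal A$ if the following holds. Whenever $Z$ avoids $\mathcal A$, every $Z$-computable instance has a solution $G$, arithmetical in $Z$, such that $Z\oplus G$ avoids $\mathcal A$.

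Let $\Theta=\mathsf{E\text{-}PA}^\omega+\mathsf{QF\text{-}AC}$. This extends $\mathsf{RCA}_0^\omega$ by full induction, and by recursors and quantifier-free choice in all finite types.

**Theorem A.** *Let $\Gamma$ be a set of $\Pi^1_2$ sentences.*

1. *If every member of $\Gamma$ arithmetically avoids $\mathcal K$, then $\Theta+\Gamma$ has an $\omega$-model in which $\mathrm{Code}(\mathbb N^{\mathbb N})$ and $\mathrm{Code}(\ell^2)$ fail.*
2. *If every member of $\Gamma$ arithmetically avoids $\mathcal P$, there is such a model in which $\mathrm{Code}(2^{\mathbb N})$ and $\mathrm{Code}([0,1])$ also fail.*

*The real-valued counterexamples are bounded and uniformly continuous.*

Recall that $\Pi^0_1\mathsf G$ asserts that some sequence meets every member of a given uniformly $\Pi^0_1$ family of dense sets of binary strings.

**Corollary B.**

1. *$\Theta+\mathsf{WKL}+\mathsf{RT}^2_2+\Pi^0_1\mathsf G$ proves neither $\mathrm{Code}(\mathbb N^{\mathbb N})$ nor $\mathrm{Code}(\ell^2)$.*
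2. *$\Theta+\mathsf{WWKL}+\mathsf{RT}^2_2+\Pi^0_1\mathsf G$ proves neither $\mathrm{Code}(2^{\mathbb N})$ nor $\mathrm{Code}([0,1])$.*

**Theorem C.** *The second-order sentence $\mathsf{BM}$ defined in §7 is provable in $\mathsf{ACA}_0$ and has the following properties.*

1. *For every set $\Gamma$ of second-order sentences,*
$$\mathsf{RCA}_0^\omega+\Gamma\vdash\mathrm{Code}(\mathbb N^{\mathbb N})\iff\mathsf{RCA}_0+\Gamma\vdash\mathsf{BM}.$$
*The same holds for $2^{\mathbb N}$, with $\mathsf{WKL}\vee\mathsf{BM}$ in place of $\mathsf{BM}$.*
2. *Over $\mathsf{RCA}_0$, $\mathsf{BM}$ does not imply $\mathsf{DNR}$, and $\mathsf{BM}+\mathsf{WKL}+\mathsf{RT}^2_2+\Pi^0_1\mathsf G$ does not imply $\mathsf{ACA}_0$.*

By Corollary B and Theorem C, $\mathsf{BM}$ is incomparable with $\mathsf{WKL}_0$ and with $\mathsf{RT}^2_2$.

### The idea

Sanders [14] alters an input far out in its tail, at the place where a hidden search succeeds. An extensionality functional then bounds that search and yields arithmetical comprehension. This is a form of Grilliot's trick [5].

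We build the same perturbation into a continuous function $F$, so that any code for $F$ bounds the search and computes $K$. The obstacle is that $F$ itself would compute $K$ if the points being perturbed could be listed in a sequence. We therefore construct a model in which these points exist individually but cannot be collected.

**Notation.** We write $\Phi_e$ for the $e$th Turing functional, $\preceq$ for the prefix relation, and $\#\sigma$ for the number of the string $\sigma$ under a fixed computable bijection.

## 2. Paths that cannot be collected

The finite jumps are uniformly $\Pi^0_2$ singletons. Adjoining least witnesses gives uniformly computable trees $R_n\subseteq\mathbb N^{<\mathbb N}$ such that $R_n$ has exactly one path $z_n$, and $z_n\equiv_T\emptyset^{(n)}$.

Give $R_n$ the Kleene–Brouwer order. An infinite descending sequence $f$ converges pointwise to a path, so
$$z_n\le_T f'.\tag{1}$$

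Let $H_n$ consist of the nodes of $R_n$ on or to the right of $z_n$. It is a nonempty final segment with no least element. Moreover $z_n\le_TH_n$, since $z_n(i)$ is the least $m$ with $(z_n{\restriction}i)^\frown m\in H_n$.

**Lemma 1.** *Suppose that $Z$ is arithmetical, $Z$ avoids $\mathcal A$, and $z_n\not\le_TZ''$. Then $R_n$ has an arithmetical infinite descending sequence $f$ such that $Z\oplus f$ avoids $\mathcal A$.*

*Proof.* A condition is a finite descending sequence in $H_n$. Every condition has a proper extension. We claim that, given a condition $p$ and an index $e$, there are a condition $q\succeq p$ and a number $i$ such that either

- $\Phi_e^{Z\oplus q}(i)$ converges to a value outside $A_i$, or
- no condition extending $q$ makes this computation converge.

Suppose not. Then for every $i$, some condition extending $p$ makes the computation converge, and all values so obtained lie in $A_i$. For $a\in R_n$, consider the $\Pi^0_2(Z)$ statement

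> $\theta(a)$: for every $i$ there is a finite descending sequence $q\succeq p$ in $R_n$, all of whose new entries are above $a$, with $\Phi_e^{Z\oplus q}(i){\downarrow}$.

If $a\notin H_n$, then $\theta(a)$ holds, because all of $H_n$ lies above $a$. If $a\in H_n$, then every such $q$ is a condition. In that case $\theta(a)$ would let $Z$ compute a member of $\mathcal A$ by searching, so $\theta(a)$ fails.

Thus $\theta$ defines $R_n\setminus H_n$, and $z_n\le_TH_n\le_TZ''$. This contradiction proves the claim.

Now meet the claim for each $e$ in turn, lengthening the condition each time. A fixed arithmetical oracle finds the required extensions. ∎

Let $T$ consist of the empty string and all strings
$$\langle2n,\,2\#a_1,\dots,2\#a_m\rangle\qquad(m\ge0)$$
such that $a_1,\dots,a_m$ is descending in $R_n$. This is a computable tree, and all its entries are even.

**Proposition 2.** *Suppose every member of $\Gamma$ arithmetically avoids $\mathcal A$. There are sets $Y_0\le_TY_1\le_T\cdots$ avoiding $\mathcal A$ such that*
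$$S=\{x\in\mathbb N^{\mathbb N}:\exists j\ x\le_TY_j\}$$
*satisfies $\Gamma$, and:*

*(a) the paths of $T$ in $S$ have arbitrarily large first entries;*

*(b) for each $j$, the $Y_j$-computable paths of $T$ have bounded first entries.*

*Proof.* Start with $Y_0=\emptyset$ and keep every $Y_j$ arithmetical. At even stages, join an $\mathcal A$-avoiding arithmetical solution to an instance of a member of $\Gamma$. Use bookkeeping to treat every instance in $S$. At an odd stage $j$, choose $n\ge j$ with $z_n\not\le_TY_j''$ and join the sequence from Lemma 1. This gives (a).

If $Y_j$ computes a path with first entry $2n$, then $\emptyset^{(n)}\le_TY_j'$ by (1). Since $Y_j$ is arithmetical, this holds for only finitely many $n$. ∎

Fix these $Y_j$ and $S$ through §5. Note that $\chi_K\notin S$.

## 3. The perturbation

Let $\kappa$ be a computable injection with range $K$. Define the computable set
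$$D=\{\sigma^\frown(2s+1):\ \emptyset\ne\sigma\in T,\ \ \#\sigma\le s,\ \ \kappa(s)\le\sigma(0)\}.$$
Give $\tau=\sigma^\frown(2s+1)\in D$ the *weight* $w(\tau)=2^{-\kappa(s)}$.

By parity, $D$ is an antichain. Because $\kappa$ is injective and $\#\sigma\le s$, only finitely many members of $D$ have a given first entry, and only finitely many have a given weight.

Put $F(x)=1$ if $x$ has a prefix in $D$, and $F(x)=0$ otherwise. By the first finiteness property, $F$ is continuous on all of Baire space. It vanishes on the paths of $T$.

**Lemma 3.** *For each $j$, some Turing functional computes $F(x)$ for all $x\le_TY_j$.*

*Proof.* Let $N$ be the bound in Proposition 2(b). If $x(0)\le N$, consult the finite list of members of $D$ with first entry at most $N$. Otherwise $x$ is not a path of $T$, so we can find its shortest prefix $\tau\notin T$. Then $F(x)=1$ exactly when $\tau\in D$. ∎

**Lemma 4.** *No set $C$ of pairs $(\sigma,k)$ that is c.e. in a member of $S$ has both of the following properties.*

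*(i) If $(\sigma,k)\in C$, then no member of $D$ of weight $2^{-k}$ extends $\sigma$.*

*(ii) For every path $x\in S$ of $T$ and every $k$, some nonempty $\sigma\prec x$ has $(\sigma,k)\in C$.*

*Proof.* Given such a $C$, we claim that $k\notin K$ if and only if some nonempty $\sigma\in T$ satisfies
$$(\sigma,k)\in C,\qquad\sigma(0)\ge k,\qquad\forall s<\#\sigma\ \ \kappa(s)\ne k.$$
If $k\notin K$, such a $\sigma$ exists by Proposition 2(a) and (ii). Conversely, suppose $\sigma$ is as displayed and $k=\kappa(s)$. Then $s\ge\#\sigma$, so $\sigma^\frown(2s+1)$ belongs to $D$ and has weight $2^{-k}$. This contradicts (i).

Hence the complement of $K$ is c.e. in a member of $S$. So $\chi_K\in S$, a contradiction. ∎

## 4. A type structure containing $F$

We use a layered version of the hereditarily effective operations. By recursion on the type $\rho$, we define a set $M_\rho$ and relations $a\Vdash_jx$, read "the number $a$ realizes $x$ at level $j$".

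Let $M_0=\mathbb N$, with $a\Vdash_jn$ exactly when $a=n$.

An index $e$ *tracks* a map $\Psi:M_\rho\to M_\tau$ at level $j$ if
$$a\Vdash_jx\quad\Longrightarrow\quad\Phi_e^{Y_j}(a){\downarrow}\ \text{ and }\ \Phi_e^{Y_j}(a)\Vdash_j\Psi(x).$$
Put $e\Vdash_j\Psi$ if $e$ tracks $\Psi$ at level $j$ and, at each later level, some index tracks $\Psi$. Let $M_{\rho\to\tau}$ consist of the maps that have a realizer at some level.

An object realized at one level is realized at all later levels. Also $M_1=S$, and for $x\in S$ we have $a\Vdash_jx$ exactly when $\Phi_a^{Y_j}=x$. Consequently:

> (†) A map from $S$ to $\mathbb N$ or to $S$ belongs to $M$ if, for each $j$, some Turing functional computes it on the $Y_j$-computable functions.

**Proposition 5.** *$M$ is an $\omega$-model of $\Theta+\Gamma$.*

*Proof.* Tracking makes sense for maps of several variables. Suppose $\Psi(\bar x,y)$ is tracked at all levels $j\ge j_0$. If $\bar x$ is realized at such a level $j$, then $\Psi(\bar x,\cdot)$ is tracked at all levels from $j$ on. The $s$-$m$-$n$ theorem computes a level-$j$ realizer for it from realizers of $\bar x$. So $\bar x\mapsto\Psi(\bar x,\cdot)$ takes values in $M$ and is tracked at all levels $j\ge j_0$. Iterating, the curried form of $\Psi$ belongs to $M$.

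Projections, application and successor are tracked at every level, and tracked maps compose. Each recursor is tracked by recursion on realizers. So $M$ interprets all terms. Extensionality holds because its objects are functions, and full induction holds because $M_0=\mathbb N$. Since $M_1=S$, the model satisfies $\Gamma$.

If $\Psi\in M$ and $\forall x\in M_\rho\,\exists n\ \Psi(x,n)=0$, then unbounded search tracks the least-witness map at every level where $\Psi$ is realized. This gives $\mathsf{QF\text{-}AC}^{\rho,0}$.

For witnesses of arbitrary type $\tau$, it now suffices to find a sequence $(u_n)$ in $M$ such that every $\Psi\in M_{\tau\to0}$ with a zero has a zero among the $u_n$.

For $r\in S$, define $r_0=r$ and $r_{\rho\to\tau}(y)=r_\tau\circ y\circ r_\rho$. This is a term in $r$ and $y$, and it is the identity when $r$ is. Write $y^{[s]}$ for $r_\tau(y)$ when $r=\min(\cdot,s)$.

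The map $y\mapsto y^{[s]}$ factors as $\iota_\tau\circ\pi_\tau$ through the finite full type structure over $\{0,\dots,s\}$. Here $\pi_0=\min(\cdot,s)$, $\iota_0$ is the inclusion, and
$$\pi_{\rho\to\tau}(y)=\pi_\tau\circ y\circ\iota_\rho,\qquad\iota_{\rho\to\tau}(t)=\iota_\tau\circ t\circ\pi_\rho.$$
With finite tables coded by numbers, these maps are given by terms uniformly in $s$. Hence a single sequence $(u_n)$ in $M$ lists all the $y^{[s]}$.

Suppose $\Psi(y)=0$ but $\Psi(y^{[s]})\ne0$ for all $s$. Let $r^k(m)=s$ if $\kappa(s)=k$ for some $s\le m$, and $r^k(m)=m$ otherwise. Then $r^k=\min(\cdot,s)$ if $k=\kappa(s)$, and $r^k$ is the identity if $k\notin K$. Therefore
$$k\in K\iff\Psi(r^k_\tau(y))\ne0.$$
This puts $\chi_K$ in $S$, a contradiction. ∎

## 5. Proof of Theorem A

Take $\mathcal A=\mathcal K$ for part 1 and $\mathcal A=\mathcal P$ for part 2.

### Baire space

By Lemma 3 and (†), $F{\restriction}S$ belongs to $M$, and it is continuous there. By [8, Proposition 4.4], having a code is equivalent to having an *associate*. This is a function $\alpha$ such that every $x$ has a prefix on which $\alpha$ is positive, and $\alpha$ has value $F(x)+1$ on the shortest such prefix.

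Suppose $\alpha$ is an associate of $F$ in $M$. Put $(\sigma,k)\in C$ if $\alpha$ is positive on some prefix of $\sigma$ and has value $1$ on the shortest one. Property (i) of Lemma 4 holds because $F(\tau^\frown0^\omega)=1$ for $\tau\in D$. Property (ii) holds because $F$ vanishes on the paths of $T$. This contradicts Lemma 4.

### Cantor space, for $\mathcal A=\mathcal P$

Let $V$ be a computable binary tree whose set of paths is $\mathcal P$. There are infinitely many minimal strings outside $V$, since $\mathcal P$ is nonempty and has no computable member. List them computably, without repetition, as $\lambda_0,\lambda_1,\dots$, and put
$$\widehat\sigma=\lambda_{\sigma(0)}{}^\frown\cdots{}^\frown\lambda_{\sigma(|\sigma|-1)}.$$

Since $V$ has no path in $S$, each binary $\beta\in S$ is uniquely a concatenation $\lambda_{x(0)}{}^\frown\lambda_{x(1)}{}^\frown\cdots$. A single Turing functional computes $x$ from $\beta$. The map $\beta\mapsto F(x)$ is therefore in $M$ and continuous there. An associate for it would give an associate for $F$, by inspecting the prefixes of $\widehat\sigma$.

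### Hilbert space and the unit interval

Let $X=\ell^2$, or let $X=[0,1]$ and $\mathcal A=\mathcal P$. Points are given by fast Cauchy names. We first construct computable closed balls $B_\sigma$, with rational centres $p_\sigma$ and rational radii $0<r_\sigma\le2^{-|\sigma|}$, such that:

- the balls $B_{\sigma^\frown i}$, $i\in\mathbb N$, are pairwise disjoint subsets of $B_\sigma$;
- a Turing functional takes each name in $S$ of a point $x$ to an *address* $\mathrm{ad}(x)\in S$, such that $x\in B_\sigma$ implies $\sigma\prec\mathrm{ad}(x)$.

The address may depend on the name.

For $\ell^2$, index the standard basis by nonempty strings and put
$$p_\sigma=\sum_{\emptyset\ne\rho\preceq\sigma}4^{-|\rho|}e_\rho,\qquad r_\sigma=\tfrac12\,4^{-|\sigma|}.$$
With $\delta=4^{-|\sigma|-1}$, the centres $p_{\sigma^\frown i}$ are at distance $\delta$ from $p_\sigma$ and $\sqrt2\,\delta$ from each other. This gives the first property.

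Having output the part $\sigma$ of the address, find a finitely supported rational vector $q$ within $\delta/10$ of $x$. At most one $i$ satisfies $\|q-p_{\sigma^\frown i}\|\le3\delta/5$, and for such an $i$ the index $\sigma^\frown i$ lies in the support of $q$. Output this $i$ if it exists, and $0$ otherwise.

For $[0,1]$, let $B_\sigma$ be the interval with binary address $\widehat\sigma$ in the middle-thirds construction. From a name of $x$, compute a binary sequence $\beta$ by successively choosing the left or right subinterval. Use approximations fine enough to choose the subinterval containing $x$, if either does. Let $\mathrm{ad}(x)$ be the decomposition of $\beta$ into the strings $\lambda_i$.

In both cases, define
$$f(x)=\sum_{\tau\in D}w(\tau)\max\Bigl(0,\ 1-\frac{\|x-p_\tau\|}{r_\tau}\Bigr).$$
The summands have disjoint supports, and only finitely many have each weight. Thus $0\le f\le1$, and $f$ is a uniform limit of Lipschitz functions. So $f$ is uniformly continuous on $X$, and hence on the points with names in $S$.

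If $F(\mathrm{ad}(x))=0$, then $f(x)=0$. Otherwise $f(x)$ equals the summand indexed by the prefix of $\mathrm{ad}(x)$ in $D$. By Lemma 3 and (†), $f$ is represented in $M$.

Suppose $f$ has a code in $M$. The code enumerates true assertions about points of $M$, of the form
$$\|x-a\|<r\ \Longrightarrow\ |f(x)-b|\le t.$$
Every point of $M$ is covered by such assertions with arbitrarily small $t$. Put $(\sigma,k)\in C$ if some enumerated assertion satisfies
$$\|p_\sigma-a\|+r_\sigma<r\qquad\text{and}\qquad|b|+t<2^{-k}.$$

Property (i) of Lemma 4 holds because $f(p_\tau)=w(\tau)$ for $\tau\in D$. For (ii), let $y\in S$ be a path of $T$. The point $x=\lim_np_{y\restriction n}$ belongs to $M$ and lies in no $B_\tau$ with $\tau\in D$, so $f(x)=0$. Take an assertion covering $x$ with $t<2^{-k-1}$. Then $|b|\le t$, and $(y{\restriction}n,k)\in C$ for all large $n$.

This contradicts Lemma 4 and proves Theorem A. ∎

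## 6. Proof of Corollary B

The avoidance arguments needed are known. They are due to Jockusch and Soare [7], Seetapun [16] and Liu [10], and we use the decomposition of $\mathsf{RT}^2_2$ from [2]. We give proofs because we need arithmetical bounds. Throughout, $\mathcal A\in\{\mathcal K,\mathcal P\}$ and $Z$ avoids $\mathcal A$.

**$\mathsf{WKL}$ and $\mathcal K$.** Given an infinite $Z$-computable binary tree and an index $e$, there is an $i$ for which infinitely many nodes $\sigma$ fail to satisfy $\Phi_{e,|\sigma|}^{Z\oplus\sigma}(i){\downarrow}=\chi_K(i)$. Otherwise $Z$ computes $\chi_K(i)$ by searching for a level on which all nodes give the same value. Pass to the subtree of these nodes, and repeat for each $e$. The resulting path is arithmetical in $Z$.

**$\mathsf{WWKL}$ and $\mathcal P$.** Each $\Pi^0_2(Z)$ class $\{G:\Phi_e^{Z\oplus G}\in\mathcal P\}$ is null. Otherwise it has relative measure above $2/3$ in some cylinder, and searching for values taken with relative measure above $1/3$ computes a member of $\mathcal P$. Cover these null classes by an open set, arithmetical in $Z$, of measure less than that of the given tree. Take the leftmost path outside this open set.

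**$\Pi^0_1\mathsf G$ and cohesiveness.** Suppose the finite extensions permitted by a forcing condition form a $Z$-computable set. Either for some $i$ none of them makes $\Phi_e^{Z\oplus G}(i)$ converge, or a search yields a $Z$-computable function of possible values. That function is not in $\mathcal A$, so some extension forces a value outside the corresponding $A_i$.

Applied to Cohen forcing, this shows that $\Pi^0_1\mathsf G$ arithmetically avoids $\mathcal A$.

Now apply it to Mathias forcing with $Z$-computable reservoirs. For a $Z$-computable colouring $g:[\mathbb N]^2\to2$, we obtain an infinite set $L$, arithmetical in $Z$, such that $Z\oplus L$ avoids $\mathcal A$ and every $\lim_{y\in L}g(x,y)$ exists. An infinite subset of $L$ with constant limit colour can be thinned effectively to a homogeneous set. So for $\mathsf{RT}^2_2$ it remains to apply Lemma 7 below over $Z\oplus L$, identifying $L$ with $\mathbb N$. We follow Liu's method.

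A *valuation* is a finite partial function $v:\mathbb N\to2$. It is *wrong* if $v(i)\notin A_i$ for every $i$ in its domain.

**Lemma 6.** *If a $Z$-c.e. set $U$ of valuations contains no wrong valuation, then there are arbitrarily large finite sets of pairwise incompatible valuations outside $U$.*

*Proof.* Let $\mathcal A=\mathcal K$. The binary sequences with no prefix in $U$ form a $\Pi^0_1(Z)$ class containing $1-\chi_K$. If the conclusion fails, this class is finite, and so $K\le_TZ$.

Let $\mathcal A=\mathcal P$, so that wrongness is c.e. Call a finite set $I$ *free* if no $v\in U$ with domain containing $I$ is wrong off $I$. The empty set is free.

Suppose $I$ is free but no $I\cup\{i\}$ with $i\notin I$ is free. For each $i\notin I$, search for a $v\in U$ witnessing that $I\cup\{i\}$ is not free. Freeness of $I$ gives $v(i)\in A_i$. Thus $Z$ computes a member of $\mathcal P$, a contradiction.

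So there are arbitrarily large free sets. Every valuation whose domain is free lies outside $U$. ∎

**Lemma 7.** *If a partition $\mathbb N=W^0\sqcup W^1$ is arithmetical in $Z$, then some $W^c$ has an infinite subset $G$, arithmetical in $Z$, such that $Z\oplus G$ avoids $\mathcal A$.*

*Proof.* We may assume $W^0\not\le_TZ$. A condition consists of:

- numbers $m$ and $k$;
- finite sets $E_j^c\subseteq W^c\cap[0,m)$, for $j<k$ and $c<2$;
- a nonempty $\Pi^0_1(Z)$ class $\mathcal Q$ of tuples $(X_j)_{j<k}$ with union $[m,\infty)$.

Start with $m=0$ and $k=1$. For a *part* $j<k$, let $[j]$ be the set of pairs $(G^0,G^1)$ such that, for some $X\in\mathcal Q$ and both $c$,
$$E_j^c\subseteq G^c\subseteq(E_j^c\cup X_j)\cap W^c.$$
This set is closed, by compactness. In an extension, $m$ does not decrease, and each new part $j'$ has a parent $j$ with $[j']\subseteq[j]$.

Suppose $E\subseteq X_j\cap W^c$ is finite, for some $X\in\mathcal Q$. To *add* $E$, adjoin it to $E_j^c$, retain only the tuples with $E\subseteq X_j$, raise $m$ beyond $E$, and delete all numbers below the new $m$ from the tuples. This is an extension.

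*Size.* Call $j$ *live* if, for each $c$, some $X\in\mathcal Q$ has $X_j\cap W^c\ne\emptyset$. The parent of a live part is live.

Every condition has a live part. Otherwise each $j$ has a colour $c(j)$ with $X_j\subseteq W^{c(j)}$ for all $X\in\mathcal Q$. For $x\ge m$, we then have $x\in W^c$ exactly when every $X\in\mathcal Q$ puts $x$ in a part of colour $c$. By compactness this is $Z$-c.e., so $W^0\le_TZ$.

Given $r$, add single elements to sets $E_j^c$ of size below $r$ for as long as possible. Afterwards every live part has $|E_j^0|,|E_j^1|\ge r$.

*Requirements.* Given $e_0,e_1$, we find an extension in which every pair in every $[j]$ satisfies
$$\Phi_{e_0}^{Z\oplus G^0}\notin\mathcal A\quad\text{or}\quad\Phi_{e_1}^{Z\oplus G^1}\notin\mathcal A.\tag{2}$$
Let $J$ be the set of parts not yet treated, initially all of them. For a valuation $v$, let $\mathcal Q_v$ consist of the tuples $(X_j^c)_{j<k,c<2}$ such that

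- $(X_j^0\cup X_j^1)_{j<k}\in\mathcal Q$, and
- there are no $j\in J$, $c<2$, finite $E\subseteq X_j^c$ and $i\in\operatorname{dom}v$ with $\Phi_{e_c}^{Z\oplus(E_j^c\cup E)}(i){\downarrow}=v(i)$.

These are uniformly $\Pi^0_1(Z)$ classes, so $U=\{v:\mathcal Q_v=\emptyset\}$ is $Z$-c.e.

Suppose $U$ contains a wrong valuation. Split any $X\in\mathcal Q$ by $X_j^c=X_j\cap W^c$. We obtain $j\in J$, a colour $c$, and a finite $E\subseteq X_j\cap W^c$ giving an output outside $A_i$. Add $E$, raising $m$ beyond the use. This treats $j$. Remove it from $J$ and repeat while $J$ is nonempty.

Otherwise Lemma 6 gives pairwise incompatible $v_0,\dots,v_{2k}\notin U$. Create parts $(j,c,a,b)$ for $a<b\le2k$, each with parent $j$ and the same finite sets as $j$. The new class consists of all tuples
$$\bigl(X^c_{j,a}\cap X^c_{j,b}\bigr)_{j,c,a,b},\qquad\text{where }(X^c_{j,a})_{j,c}\in\mathcal Q_{v_a}\text{ for each }a.$$
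It is a nonempty $\Pi^0_1(Z)$ class, being a computable image of one. Its tuples cover $[m,\infty)$, because there are $2k+1$ indices $a$ and only $2k$ pairs $(j,c)$.

For a new part $(j,c,a,b)$ with $j\in J$, choose $i$ with $v_a(i)\ne v_b(i)$. On this part, $\Phi_{e_c}^{Z\oplus G^c}(i)$ can converge to neither $0$ nor $1$. The other new parts inherit (2) from their parents.

*Conclusion.* At stage $r$, treat the $r$th pair $(e_0,e_1)$ and then ensure size $r$. A fixed finite jump of $Z\oplus W^0$ computes this construction. The live parts form an infinite, finitely branching tree, which has a path arithmetical in $Z$.

Taking unions along this path gives infinite sets $G^c\subseteq W^c$. By closedness, $(G^0,G^1)$ belongs to every $[j]$ on the path. So (2) holds for all $e_0,e_1$, and one of the sets $Z\oplus G^c$ avoids $\mathcal A$. ∎

Corollary B now follows from Theorem A.

## 7. Proof of Theorem C

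A *trace* is a function $d:\mathbb N^{<\mathbb N}\to\mathbb N$ with $d(\sigma^\frown0)=d(\sigma)$ for all $\sigma$. A string $\sigma$ is *secure* if $d(\tau)=d(\sigma)$ for all $\tau\succeq\sigma$.

- The trace is *continuous* if every $x$ has a secure prefix. We then write $d[x]$ for the value of $d$ on such a prefix.
- A continuous trace is *sequential* if, for every sequence $(x_n)$, the sequence $(d[x_n])$ exists.
- A *bar* for $d$ is a set of secure strings containing a prefix of every $x$.

A $\Sigma^0_1$ bar yields a bar: take the strings $\sigma$ having a prefix enumerated by stage $|\sigma|$. The following sentence is named for Banach and Mazur.

> $\mathsf{BM}$: every continuous sequential trace has a bar.

In $\mathsf{ACA}_0$, the set of all secure strings exists and is a bar.

### Part 1

Work in $\mathsf{RCA}_0^\omega+\mathsf{BM}$, and let $\Psi:\mathbb N^{\mathbb N}\to\mathbb N$ be continuous. The trace $d(\sigma)=\Psi(\sigma^\frown0^\omega)$ is continuous, and it is sequential because $d[x]=\Psi(x)$. Given a bar, put $\alpha=d+1$ on the bar and $\alpha=0$ elsewhere. This is an associate of $\Psi$.

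For the converse, we expand an arbitrary model of $\mathsf{RCA}_0$, following Mulry's generalized Banach–Mazur functionals [11]. Let $N$ be its numbers and $S_0$ its functions. Define sets $L_\rho$ and *admissible* sequences $N\to L_\rho$ as follows.

- $L_0=N$, and its admissible sequences are the members of $S_0$.
- $L_{\rho\to\tau}$ consists of the maps that take admissible sequences to admissible sequences.
- A sequence $q:N\to L_{\rho\to\tau}$ is admissible if $n\mapsto q(r(n))(p(n))$ is admissible for every $r\in S_0$ and every admissible $p$.

By induction on types, constant sequences are admissible, and admissibility is preserved by precomposition with members of $S_0$. Application preserves admissibility.

If $\Psi(\bar x,y)$ preserves admissibility, so does $\bar x\mapsto\Psi(\bar x,\cdot)$. Its values lie in $L$ because constant sequences are admissible, and the required sequences $n\mapsto\Psi(\bar p(r(n)),p(n))$ are admissible. Hence $L$ contains the combinators.

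Using pairing, $L_1=S_0$, and a sequence of number-theoretic functions is admissible exactly when its uncurried form lies in $S_0$. Since $S_0$ is closed under primitive recursion and total minimization, $L$ contains the type-zero recursor and satisfies $\mathsf{QF\text{-}AC}^{1,0}$. It is extensional and inherits quantifier-free induction. So $L\models\mathsf{RCA}_0^\omega$, with the original second-order part.

If $d$ is a continuous sequential trace, then $x\mapsto d[x]$ is a continuous member of $L_2$. If it has an associate, the minimal strings on which the associate is positive form a bar, because $d[\tau^\frown0^\omega]=d(\tau)$. Thus every model of $\mathsf{RCA}_0+\neg\mathsf{BM}$ expands to a model of $\mathsf{RCA}_0^\omega+\neg\mathrm{Code}(\mathbb N^{\mathbb N})$. The completeness theorem gives the stated equivalence.

If $\mathsf{WKL}$ fails, apply the concatenation construction of §5 to an infinite binary tree without paths. It gives a bijection $\mathbb N^{\mathbb N}\to2^{\mathbb N}$ that is coded in both directions. Since $\mathsf{WKL}$ proves $\mathrm{Code}(2^{\mathbb N})$ [8], it follows that $\mathsf{RCA}_0^\omega$ proves
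$$\mathrm{Code}(2^{\mathbb N})\leftrightarrow\bigl(\mathsf{WKL}\vee\mathrm{Code}(\mathbb N^{\mathbb N})\bigr).$$
The same expansion now gives the assertion for Cantor space.

### Part 2

The next argument is in the style of Posner and Robinson [13].

**Lemma 8.** *Let $I$ be a Turing ideal whose members avoid $\mathcal A$, and let $Y,d\in I$. Suppose that, in $I$, the trace $d$ is continuous and has no bar. Then there is a sequence $G=(G_n)$ of members of $I$, with $G_0=Y$, such that $G$ avoids $\mathcal A$ and*
$$K\le_TG\oplus(d[G_n])_n.$$

*Proof.* At the start of step $e$, the columns $G_0,\dots,G_{m-1}$ are fixed. Let $G_m$ be constantly $\chi_K(e)$.

An *$(i,\sigma)$-computation* is a halting computation of $\Phi_e(i)$ from some oracle such that:

- the columns up to $m$ are those already fixed;
- column $m+1$ is constantly $\langle i,d(\sigma)\rangle$;
- all queries to column $m+2$ are answered by $\sigma$.

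Let $U_i$ be the set of $\sigma$ admitting such a computation. These sets are uniformly c.e. in a member of $I$.

*Case 1: for some $i$, some $x\in I$ has no prefix in $U_i$.* Let $G_{m+1}$ be constantly $\langle i,d[x]\rangle$, and let $G_{m+2}=x$. Then $\Phi_e^G(i)$ diverges, since otherwise a sufficiently long secure prefix of $x$ would lie in $U_i$. Start the next step at column $m+3$.

*Case 2: otherwise.* Each $U_i$ contains an insecure string, since $d$ has no bar in $I$. Insecurity is c.e. in $d$. So a search computable in a member of $I$ finds, for each $i$, an insecure $\sigma_i$ and an $(i,\sigma_i)$-computation, with output $h(i)$. As $h\in I$, we can fix $i$ with $h(i)\notin A_i$.

Choose $\tau\succeq\sigma_i$ with $d(\tau)\ne d(\sigma_i)$. Let $G_{m+1}$ be constantly $\langle i,d(\sigma_i)\rangle$, and let $G_{m+2}=\tau^\frown0^\omega$. Let $m'\ge m+3$ be least above all queried columns. Fill the remaining columns below $m'$ with finitely supported functions that preserve the computation. Start the next step at $m'$.

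In both cases $\Phi_e^G\notin\mathcal A$.

To decode $K$, suppose the starting column $m$ of step $e$ is known. Read $\chi_K(e)$ from $G_m$ and the pair $\langle i,v\rangle$ from $G_{m+1}$. Case 1 occurred exactly when $d[G_{m+2}]=v$. In Case 2, running $\Phi_e^G(i)$ recovers $m'$. Either way we find the next starting column. ∎

Now take either $\mathcal A=\mathcal D$ and $\Gamma=\emptyset$, or $\mathcal A=\mathcal K$ and $\Gamma=\{\mathsf{WKL},\mathsf{RT}^2_2,\Pi^0_1\mathsf G\}$. Build a Turing-increasing sequence of oracles avoiding $\mathcal A$, using bookkeeping to treat all instances and traces computable from them.

For an instance of a member of $\Gamma$, add a solution as in §6. For a trace $d$ computable from the current oracle $Y$, ask whether *any* ideal $I$ satisfies the hypotheses of Lemma 8. If one does, replace $Y$ by the resulting $G$.

Let $S^*$ be the ideal generated by the sequence. It satisfies $\Gamma$, and its members avoid $\mathcal A$. Suppose a trace $d$ is continuous in $S^*$ and has no bar there. Then $S^*$ itself witnesses a positive answer at the stage that treated $d$. So $S^*$ contains a sequence $G$ as in Lemma 8. Since $\chi_K\notin S^*$, the sequence $(d[G_n])$ is not in $S^*$, and $d$ is not sequential.

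Hence $S^*\models\mathsf{BM}$. The first choice of $\mathcal A$ refutes $\mathsf{DNR}$, and the second refutes $\mathsf{ACA}_0$. ∎

Theorem C shows that Theorem A(1) does not extend to all second-order theories that fail to prove $\mathsf{ACA}_0$. Whether it extends, as an unprovability statement, to all such $\Pi^1_2$ theories is not settled here.
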